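\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{fullpage}
\usepackage{enumitem}
\usepackage[colorlinks,linkcolor=blue,citecolor=magenta]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}

\title{Balanced assignments of periodic tasks from one Eulerian circuit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Weekly tasks with fixed starting and ending times are to be shared among $q$ workers. Gachet and Meunier proved that if some feasible assignment lets one worker perform all the tasks, then some feasible assignment of period $q$ gives every worker the same share of every task.

This note contains a short, self-contained proof. Once the idle time is filled with breaks, the tasks and breaks are the arcs of an Eulerian graph of total length $q$, and the workers follow an Eulerian circuit one week apart. The polynomial-time version of the theorem comes from the same construction.
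\end{abstract}

\maketitle

\section{Introduction}

\subsection{Context}
The number of vehicles or processors needed to run a periodic timetable is a classical topic in Operations Research; see Orlin~\cite{orlin} and Korst, Aarts, Lenstra, and Wessels~\cite{korst}. Gachet and Meunier~\cite{GM} add the requirement that the assignment be \emph{balanced}: in the long run, each task is shared equally among the workers. Their main theorem says that an obvious necessary condition is also sufficient, and that the period can then be taken equal to the number of workers. Their proof goes through eight lemmas. It builds a graph whose arcs are labeled by feasible assignments, merges cycles by exchanging the work of two workers, and shows by a delicate induction that the merging stops only at a Hamiltonian cycle.

The closest later work is that of van Lieshout and van Rossum~\cite{LR}. They study \emph{fair} assignments, in which all workers go through the same cycle of tasks, and show that balanced assignments never need fewer workers than fair ones. With $L$ the largest number of simultaneous tasks, their treatment has two parts. An analysis of the nearest neighbor heuristic shows that $L+1$ workers always suffice. For $L$ workers, they characterize the optimal assignments without fairness, patch the subtours of such an assignment, and obtain a criterion in terms of the connectivity of a graph on the idle intervals.

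The proof given here treats all numbers of workers at once, and it needs no heuristic, no optimal assignment to start from, and no exchange operation. Its graph is read directly from the timetable. The hypothesis makes the graph connected, and a single counting identity gives both the existence of an Eulerian circuit and the length of that circuit, which is the period.

The ingredients have precedents. Fictitious tasks are used in~\cite{GM} to occupy all the workers at one instant of the week; here they do so at every instant. The graph is the one-station case of the time-line network of airline planning~\cite{hane}, and Clarke, Johnson, Nemhauser, and Zhu~\cite{clarke} view aircraft rotations as Eulerian tours. The connectivity criterion met along the way is a form of the one in~\cite{LR}. Only the proof is claimed as a contribution.

\subsection{Problem formulation and results}
The setting is the basic version of the problem in~\cite{GM}. There are $q\geq 1$ workers, forming the set $[q]=\{1,\ldots,q\}$, and $n\geq 1$ tasks. Task $i$ is an interval $I_i=[s_i,e_i)$ with $0<e_i\leq 1$ and $0<e_i-s_i\leq 1$, the unit of time being the week. For $r\in\Z_{>0}$, its $r$th \emph{occurrence} is $I_i+r$.

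An \emph{assignment} is a map $f\colon[n]\times\Z_{>0}\to[q]$, which gives the occurrence $I_i+r$ to worker $f(i,r)$. It is
\begin{itemize}
\item \emph{feasible} if the occurrences given to any one worker are pairwise disjoint;
\item \emph{balanced} if $\frac1t\bigl|\{r\in[t]\colon f(i,r)=j\}\bigr|\to\frac1q$ as $t\to\infty$, for all $i\in[n]$ and $j\in[q]$;
\item \emph{periodic with period $h$} if $f(i,r+h)=f(i,r)$ for all $i$ and $r$.
\end{itemize}

\begin{theorem}[{Gachet and Meunier~\cite[Theorem 1.1]{GM}}]\label{thm:main}
For any tasks and any $q$, these three conditions are equivalent.
\begin{enumerate}[label=\textup{(\alph*)}]
\item\label{a} In some feasible assignment, some worker performs every task at least once.
\item\label{b} Some feasible assignment is balanced.
\item\label{c} Some feasible assignment is balanced and periodic with period $q$.
\end{enumerate}
\end{theorem}

The implications $\ref{c}\Rightarrow\ref{b}\Rightarrow\ref{a}$ hold by definition, so the content of the theorem is $\ref{a}\Rightarrow\ref{c}$. Its proof also yields the algorithmic statement below, where the endpoints are rational and $q$ is written in binary.

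\begin{theorem}[{Gachet and Meunier~\cite[Theorem 1.2]{GM}}]\label{thm:algo}
A polynomial-time algorithm decides whether~\ref{b} holds and, if it does, returns a formula for an assignment as in~\ref{c}.
\end{theorem}

\section{Main tools}

\subsection{From a roster to an assignment}
Call \emph{roster} a choice of integers $k_1,\ldots,k_n$ such that the intervals $I_i+k_i$ are pairwise disjoint and lie in a common half-open interval $J$ of length $q$. It is a plan for one worker to do every task once in $q$ weeks. As usual in cyclic rostering, all workers repeat this plan, one week apart.

\begin{lemma}\label{lem:roster}
Given a roster, the assignment defined by
\begin{equation}\label{eq:f}
f(i,r)\equiv r-k_i \pmod q
\end{equation}
is feasible, balanced, and periodic with period $q$.
\end{lemma}

\begin{proof}
The map $r\mapsto f(i,r)$ runs cyclically through $[q]$, so $f$ is balanced and has period $q$. The occurrences given to worker $j$ have the form $I_i+k_i+j+mq$ with $m\in\Z$. Those with the same $m$ are disjoint because the $I_i+k_i$ are. Those with different $m$ are disjoint because the intervals $J+j+mq$ are.
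\end{proof}

\subsection{The graph of tasks and breaks}
From now on, \emph{translate} means translate by an integer. The \emph{load} at time $t\in\R$ is
\[
\ell(t)=\bigl|\{(i,r)\in[n]\times\Z\colon t\in I_i+r\}\bigr|\, .
\]
Let $X=\{s_1,e_1,\ldots,s_n,e_n\}+\Z$. This set cuts $\R$ into \emph{cells} $[x,y)$, where $x<y$ are consecutive points of $X$. The load has period $1$ and is constant on each cell.

Assume that $\ell\leq q$ everywhere. For each cell $[x,y)$ with $0\leq x<1$, create $q-\ell(x)$ copies of $[x,y)$, called \emph{breaks}. Tasks and breaks together are called \emph{pieces}. By construction, counting copies separately,
\begin{equation}\label{eq:cover}
\text{every $t\in\R$ lies in exactly $q$ translates of pieces.}
\end{equation}

Let $D_q$ be the directed multigraph with vertex set $X/\Z$ in which each piece $[a,b)$ is an arc from $a \bmod 1$ to $b\bmod 1$. Loops are allowed, and \emph{connected} refers to the underlying undirected graph.

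\begin{lemma}\label{lem:euler}
If $\ell\leq q$ and $D_q$ is connected, then there is a roster.
\end{lemma}

\begin{proof}
The count in~\eqref{eq:cover} does not change when $t$ crosses a point $x\in X$, so as many translates of pieces start at $x$ as end at $x$. Thus each vertex of $D_q$ has equal indegree and outdegree. Integrating~\eqref{eq:cover} over $[0,1)$ shows that the lengths of the pieces add up to $q$.

By Euler's theorem, $D_q$ has a closed walk using every arc exactly once. (Take a longest walk without repeated arcs. The degree condition forces it to be closed. If it missed an arc, then by connectivity it would miss an arc incident to one of its vertices; restarting it at that vertex and adding that arc would give a longer one.)

List the pieces in the order of this walk. Modulo $1$, each starts where the previous one ends, so we can translate them one after the other to lie end to end in $\R$. They then partition a half-open interval of length $q$, and the translations applied to the tasks form a roster.
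\end{proof}

For example, take $q=2$ and $I_1=[0,\frac23)$, $I_2=[-\frac13,\frac13)$, $I_3=[\frac12,1)$. The only break is $B=[\frac13,\frac12)$. The circuit $I_1,I_2,B,I_3$ is laid out as $[0,\frac23)$, $[\frac23,\frac43)$, $[\frac43,\frac32)$, $[\frac32,2)$, which gives the roster $(k_1,k_2,k_3)=(0,1,1)$.

\section{Proof of Theorem~\texorpdfstring{\ref{thm:main}}{1.1}}

It remains to observe that a worker who performs all the tasks walks through the whole graph.

\begin{lemma}\label{lem:connected}
If~\ref{a} holds, then $\ell\leq q$ and $D_q$ is connected.
\end{lemma}

\begin{proof}
Fix a feasible assignment in which worker $j$ performs every task. If $t\geq1$ and $t\in I_i+r$, then $r>t-e_i\geq0$, so $I_i+r$ is an actual occurrence. Hence exactly $\ell(t)$ workers are busy at each time $t\geq1$. By periodicity, $\ell\leq q$ everywhere.

List the occurrences performed by $j$ in chronological order. The gap between two consecutive ones is a union of cells, and it lies after time $1$ since every occurrence ends after time $1$. On each of these cells $j$ is idle, so $\ell<q$, and the cell is a translate of a break. Inserting these cells in the list gives a sequence of translates of pieces, each starting where the previous one ends. Modulo $1$, this is a walk in $D_q$ that uses every task. Every vertex is an endpoint of a task, so $D_q$ is connected.
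\end{proof}

\begin{proof}[Proof of $\ref{a}\Rightarrow\ref{c}$ in Theorem~\ref{thm:main}]
Apply Lemmas~\ref{lem:connected}, \ref{lem:euler}, and~\ref{lem:roster} in this order.
\end{proof}

\section{Proof of Theorem~\texorpdfstring{\ref{thm:algo}}{1.2}}

The only point needing care is that $D_q$ has too many arcs when $q$ is very large. Let $L=\max\ell$. Since tasks have length at most $1$, we have $L\leq n$. The graph $D_{L+1}$ is always connected: every cell is then a translate of a break, so the breaks contain a cycle through all the vertices.

\begin{proof}[Proof of Theorem~\ref{thm:algo}]
Compute $L$ by evaluating $\ell$ at the at most $2n$ points of $X\cap[0,1)$. If $q<L$, then~\ref{b} fails by Lemma~\ref{lem:connected}. Otherwise, set $p=\min(q,L+1)$ and build $D_p$, which has $O(n^2)$ arcs.

If $D_p$ is not connected, then $p\neq L+1$, so $p=q$ and~\ref{b} fails by Lemma~\ref{lem:connected}. If it is connected, compute an Eulerian circuit, which takes polynomial time, and lay it out as in Lemma~\ref{lem:euler}. The result is a roster for $p$ workers, hence also for $q\geq p$ workers. Return its $n$ integers together with formula~\eqref{eq:f}.
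\end{proof}

\section{Concluding remarks}

\subsection{The least number of workers}
The three lemmas show that a balanced feasible assignment exists exactly when $q\geq L$ and $D_q$ is connected. The least such $q$ is therefore $L$ if $D_L$ is connected, and $L+1$ otherwise. This recovers the bound of van Lieshout and van Rossum~\cite{LR} without the nearest neighbor heuristic. No improvement on their $O(n\log n)$ running time is claimed.

\subsection{Constraints on weekly schedules}
Gachet and Meunier also study an extended version, in which the work of each worker in each week must belong to a prescribed list. That version is not treated here. An Eulerian circuit of $D_q$ combines tasks with no regard for such a list, and an example in~\cite{GM} shows that $\ref{a}\Rightarrow\ref{b}$ can fail in that setting.

\end{document}
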